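\documentclass[twocolumn,nofootinbib]{revtex4}
\usepackage{amsmath,amssymb}

\newcommand{\beq}{\begin{equation}}
\newcommand{\eeq}{\end{equation}}
\newcommand{\xx}{{\cal X}}
\newcommand{\oo}{{\cal O}}
\newcommand{\ssa}{{\cal S}}
\newcommand{\vp}{\vec p}
\newcommand{\RR}{\mathbb{R}}

\begin{document}

\title{Planck-Scale Modified Dispersion Relations and a Universal Finsler Spacetime}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Modified dispersion relations (MDRs) are commonly described by Finsler geometry. The known construction needs a different geometry for each particle, leaves out massless particles, and assumes that the velocity determines the momentum. We show that one extra dimension removes all three restrictions. Given finitely many species on a curved background, each with its own MDR, we construct a single Finsler spacetime, smooth and Lorentzian on the whole slit tangent bundle, whose geodesics project exactly onto their trajectories in prescribed bounded energy windows. The corrections need not be small: it is enough that the surfaces of constant energy be strongly convex. For isotropic MDRs this means that the group velocity does not vanish, a condition which we prove to be necessary. We also prove that four dimensions do not suffice in general. For universal coefficients the geometry is explicit, the mass and the Planck scale become constants of motion, and deformed symmetries acquire a mass-independent realization.
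\end{abstract}

\maketitle

\section{Introduction}

Much of quantum gravity phenomenology rests on the possibility that Planck-scale physics changes the relation between the energy and the momentum of a particle~\cite{Mattingly,JLM}. The change is usually written as a modified dispersion relation (MDR),
\beq\label{mdr}
E^2=m^2+W(p),\qquad W=p^2+\sum_{n\ge1}\alpha_n\frac{p^n}{M^{n-2}},
\eeq
where $p=|\vp|$, $M$ is the Planck mass, and the dimensionless $\alpha_n$ may depend on the species. Such relations occur both when Lorentz symmetry is broken and when it is deformed. In either case one would like to know which geometry takes over the role of the spacetime metric.

Girelli, Liberati and Sindoni~\cite{GLS} proposed that it is a Finsler geometry. They showed, in flat spacetime, that eliminating the momenta from the action of a particle leaves a Finsler norm whose geodesics are its trajectories. They also recorded three restrictions. The relation between momentum and velocity must be invertible, the elimination does not apply to massless particles, and the norm depends on the particle. Because of the last point they concluded that MDRs leave no room for one spacetime geometry.

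The correspondence has since been developed for deformed symmetries and curved backgrounds~\cite{ABGLL,LL} and for Lorentz-violating field theories~\cite{EK}. R\"atzel, Rivera and Schuller~\cite{RRS} gave a rigorous treatment of relations defined by homogeneous hyperbolic polynomials. The most general existence theorem we know is that of Rodrigues and Lobo~\cite{RL}. It assumes $m\neq0$ and that no two points of the mass shell have parallel tangent planes, and it gives one Finsler function for each mass. Recent exact solutions are likewise mass dependent~\cite{Ibadov}. Zhu, Li and Ma~\cite{ZLM} obtain a common geometry by taking the scale of Lorentz violation proportional to the mass, and note that massless particles remain outside their framework. Other approaches reach $m=0$ by replacing the Finsler length with a different structure~\cite{Hamilton,LLN}. It has also been observed that most Finsler functions derived from MDRs fail the requirements for a Finsler spacetime~\cite{Hamilton}.

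Here we show that the three restrictions disappear when one cyclic coordinate is added. Any finite collection of species, massive or massless, is then described by {\em one} Finsler spacetime, on bounded energy windows of arbitrary size. The species is labelled by a conserved charge. For relations of the form (\ref{mdr}) the only hypothesis is a positive group velocity. We show that the group velocity cannot be allowed to vanish and that the dimension cannot in general be lowered.

Geometrizing a dynamics by adding a coordinate is an old idea, found in Eisenhart's lift~\cite{Eisenhart} and in the homogeneous formalism of mechanics~\cite{Rund}. Flat five-dimensional formulations of Deformed Special Relativity are also known~\cite{GKKL,GL}. To our knowledge, what is new here is the existence of a common, globally Lorentzian Finsler metric for unrelated and possibly non-convex mass shells, together with the matching obstructions.

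The paper is organized as follows. We first collect the notions of Finsler geometry that we need. We then construct the universal geometry, illustrate it with explicit examples, and prove the obstructions. A section on symmetries precedes the conclusions, and two calculations are placed in appendices.

\section{Finsler Geometry}

We use Beem's definition~\cite{Beem}, which imposes regularity in every direction. A {\em Finsler spacetime} is a manifold with a function $L(X,V)$, smooth for all tangent vectors $V\neq0$ and positively homogeneous of degree two in $V$, whose Hessian in $V$ has signature $(+,-,\dots,-)$. The Finsler norm is $\sqrt{|L|}$, and vectors with $L<0$ are spacelike. We call $L$ reversible if it is even in $V$.

It is convenient to start from a function $G(X,K)$ with the same properties on the cotangent bundle. In dimension $d\geq3$ such a function always defines a Finsler spacetime, by an argument of Minguzzi~\cite{Minguzzi} which we recall. Throughout, $\partial$ denotes derivatives along the fibres. The Legendre map
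\beq
\ell(K)=\tfrac12\,\partial G(K)=\tfrac12\,\partial^2G\cdot K
\eeq
is homogeneous of degree one, nowhere zero, and a local diffeomorphism. It therefore induces a covering map between the spheres of directions. Since $S^{d-1}$ is simply connected, $\ell$ is a diffeomorphism. The Legendre transform of $G/2$ is then $L/2$, with $L=G\circ\ell^{-1}$, and their Hessians are inverse matrices. Hence $L$ is a Finsler spacetime, and its affinely parametrized geodesics are the solutions of Hamilton's equations for $G/2$.

Our background is a four-dimensional Lorentzian manifold $(\xx,g)$ with a unit timelike vector field $U$. This field splits a momentum $k$ into an energy $E$ and a spatial part $\vp$, so that $g^{-1}(k,k)=E^2-p^2$. A species is given by a mass shell $E=\omega(x,\vp)$. Its trajectories are the solutions of Hamilton's equations for $E-\omega$ which lie on the shell, up to reparametrization.

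Now add $r\ge0$ coordinates $y$ with momenta $q$, and let $G(x,k,q)$ be independent of $y$. We say that $G$ {\em carries} a portion $S$ of a mass shell if there are constants $q_0$ and $C$ such that
\beq\label{carry}
G(x,k,q_0)=C,\qquad \partial G/\partial k\neq0\qquad\text{on }S.
\eeq
At fixed $q_0$ we then have $dG=\mu\,d(E-\omega)$ on $S$, where $\mu=\partial G/\partial E\neq0$. The two Hamiltonian vector fields are thus proportional on $S$. Moreover $q$ is conserved and $y$ follows by a quadrature. Therefore {\em the trajectories in $S$ are exactly the projections of the geodesics with $q=q_0$ and $(x,k)\in S$.} The case $r=0$ is the setting of~\cite{GLS}.

\section{Modified dispersion relations and a universal Finsler spacetime}
\label{sec:main}

We want to show that, for $r=1$, a single $G$ can carry any finite number of mass shells. We allow them to be anisotropic and to depend on position.

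Let $\omega(x,\vp)$ be defined and continuous on an open set containing $\vp=0$, and smooth for $\vp\neq0$. Let $\omega(x,0)=m\geq0$ be constant. We call the relation {\em regular} below an energy $E_*>m$ if:
\begin{itemize}
\item[(R1)] For $m\le E<E_*$, the set $\{\omega\le E\}$ is compact over compact subsets of $\xx$. Its fibres are convex, and reduce to $\vp=0$ when $E=m$.
\item[(R2)] For $\vp\neq0$ and $\omega<E_*$, the group velocity $\vec v=\partial\omega$ is nonzero and $\partial^2\omega$ is positive definite on the plane orthogonal to $\vec v$.
\end{itemize}
In other words, the surfaces of constant energy are strongly convex and surround the origin. For an isotropic relation the eigenvalues of $\partial^2\omega$ are
\beq\label{eig}
\omega'',\qquad \omega'/p,\qquad \omega'/p .
\eeq
The first does not enter (R2), so regularity just means $\omega'>0$. In particular, many momenta may share the same velocity.

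A {\em window} is the portion of the shell with $E_-\le E\le E_+$, where $m<E_-<E_+<E_*$. The lower bound avoids the point $\vp=0$, at which massless shells and odd powers of $p$ are not smooth. If $m>0$ and $\omega$ is smooth at $\vp=0$ with positive definite Hessian, we also allow $E_-=m$.

We work over a relatively compact open set $\oo\subset\xx$. If all the relations are isotropic and independent of $x$, every function below depends on $(x,k)$ only through $E$ and $p$, and we may take $\oo=\xx$. Let $S_1,\dots,S_N$ be windows of $N$ regular relations over $\oo$. The construction has four steps.

{\em Step 1: a saddle function for each species.} Put $|k|^2=E^2+p^2$. For $\Gamma\ge2$, let $\ssa_\Gamma$ be the set of smooth functions $\Psi(x,k)$ on $T^*\oo$ which vanish at $k=0$ together with $\partial\Psi$, and which satisfy everywhere
\beq\label{saddle}
\partial_E^2\Psi\ge\frac1\Gamma,\qquad
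\partial_{\vp}^2\Psi\le-\frac1\Gamma,\qquad
\|\partial^2\Psi\|\le\Gamma .
\eeq
The second inequality is between $3\times3$ matrices. An example is $\Psi_0=E^2-p^2$.

Whatever the mixed derivatives are, $\partial^2\Psi$ is positive on a line and negative on a complementary three-plane, so it is Lorentzian. If $\bar\xi$ denotes $\xi$ with its spatial part reversed, then $\partial^2\Psi(\xi,\bar\xi)\ge|\xi|^2/\Gamma$. Hence also $\|(\partial^2\Psi)^{-1}\|\le\Gamma$.

In Appendix~\ref{app:saddle} we show that, for some $\Gamma$, there are functions $\Psi_a\in\ssa_\Gamma$ and constants $c_a>0$ with
\beq\label{psia}
\Psi_a=c_a,\qquad \partial_E\Psi_a>0\qquad\text{on }S_a .
\eeq
The idea is to rewrite $E=\omega$ as $A(E)=A(\omega)$, with $A$ so convex that $A(\omega)$ is convex in $\vp$ even where $\omega$ is not.

{\em Step 2: joining the species.} Two functions $\Psi,\tilde\Psi\in\ssa_\Gamma$ can be joined across an annulus $\varrho\le|k|\le R\varrho$, where $R$ depends only on $\Gamma$. To see this, fix a smooth $\beta_0:\RR\to[0,1]$ equal to $0$ on $(-\infty,0]$ and to $1$ on $[1,\infty)$, and set
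\beq
\beta=\beta_0\!\left(\frac{\ln(|k|/\varrho)}{\ln R}\right),\qquad \Delta=\tilde\Psi-\Psi .
\eeq
For $\ln R\ge1$, both $|k|\,|\partial\beta|$ and $|k|^2\|\partial^2\beta\|$ are at most $b_0/\ln R$, with $b_0$ a numerical constant. Taylor's formula gives $|\Delta|\le\Gamma|k|^2$ and $|\partial\Delta|\le2\Gamma|k|$. The Hessian of $\Psi+\beta\Delta$ therefore differs from $(1-\beta)\partial^2\Psi+\beta\,\partial^2\tilde\Psi$ by at most
\beq
2|\partial\beta|\,|\partial\Delta|+|\Delta|\,\|\partial^2\beta\|\le\frac{5b_0\Gamma}{\ln R}.
\eeq
Choose $R$ so that this is less than $1/(2\Gamma)$. The conditions (\ref{saddle}) survive convex combinations, so $\Psi+\beta\Delta\in\ssa_{2\Gamma}$.

All the windows lie in some annulus $0<\varrho_-<|k|<\varrho_+$, and the rescaling $\Psi\mapsto s^2\Psi(x,k/s)$ preserves $\ssa_\Gamma$. Choose positive scales $s_1,\dots,s_N$ with
\beq\label{scales}
s_{a+1}\varrho_->R\,s_a\varrho_+,\qquad s_{a+1}^2c_{a+1}>s_a^2c_a .
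\eeq
Join each rescaled function to the next, and the last one to $\Psi_0$, across the disjoint annuli $s_a\varrho_+\le|k|\le Rs_a\varrho_+$. The result is a function $\Phi\in\ssa_{2\Gamma}$ with
\beq\label{Phi}
\Phi=\begin{cases}
s_a^2\Psi_a(x,k/s_a), & s_a\varrho_-\le|k|\le s_a\varrho_+,\\
\Psi_0, & |k|\ge Rs_N\varrho_+ .
\end{cases}
\eeq

{\em Step 3: the fifth momentum.} For a constant $\kappa>0$ define
\beq\label{G}
G(x,k,q)=q^2\left[\Phi(x,k/q)-\kappa\right],\qquad q\neq0 .
\eeq
By (\ref{Phi}), $G=g^{-1}(k,k)-\kappa q^2$ whenever $|k|\ge Rs_N\varrho_+|q|$. Thus $G$ extends smoothly to $q=0$, $k\neq0$, and is Lorentzian there. It is even and homogeneous of degree two in $(k,q)$, so it remains to examine its Hessian at $q=1$.

For a variation $(\delta k,\delta q)$ put $\xi=\delta k-k\,\delta q$. Expanding (\ref{G}) to second order, and then completing the square, gives
\begin{align}
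\partial^2G&=\partial^2\Phi(\xi,\xi)+2\,\delta q\,\partial\Phi(\xi)+2(\Phi-\kappa)\,\delta q^2\nonumber\\
&=\partial^2\Phi(\hat\xi,\hat\xi)+2(\sigma-\kappa)\,\delta q^2,
\end{align}
where $\hat\xi=\xi+\delta q\,(\partial^2\Phi)^{-1}\partial\Phi$ and
\beq
\sigma=\Phi-\tfrac12(\partial^2\Phi)^{-1}(\partial\Phi,\partial\Phi).
\eeq
The function $\sigma$ vanishes identically for $\Psi_0$, and hence for $|k|\ge Rs_N\varrho_+$. On the remaining ball it is bounded, uniformly in $x$, by the estimates of Step 1. For $\kappa>\sup\sigma$ the signature of $\partial^2G$ is therefore $(+,-,-,-,-)$ everywhere, and $G$ defines a Finsler spacetime $L$.

{\em Step 4: the trajectories.} Put $q_a=1/s_a$ and $C_a=c_a-\kappa q_a^2$. For $\varrho_-\le|k|\le\varrho_+$, Eqs.~(\ref{Phi}) and (\ref{G}) give
\beq
G(x,k,q_a)=\Psi_a(x,k)-\kappa q_a^2 .
\eeq
By (\ref{psia}), $G$ carries $S_a$ with constants $(q_a,C_a)$. By (\ref{scales}), the numbers $C_a/q_a^2=s_a^2c_a-\kappa$ are all different.

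No spurious solutions appear at energies in the window. Indeed, at fixed $x$ and $E$ the function $G(x,E,\vp,q_a)$ is strictly concave in $\vp$. On each line through $\vp=0$ it takes the value $C_a$ at most twice, and the two points with $\omega=E$ account for both. If $E=m$ belongs to the window, then $\vp=0$ is a critical point of this function, and so its unique maximum. We have proved the following.

\medskip\noindent{\bf Theorem.} {\em Let $S_1,\dots,S_N$ be windows of regular dispersion relations over $\oo$, massive or massless. There are a reversible Finsler spacetime $L$ on $\oo\times\RR$, independent of the fifth coordinate, and constants $(q_a,C_a)$ with the following property. The trajectories in $S_a$ are exactly the projections of the geodesic segments with $q=q_a$, $L=C_a$ and energy in the window, and $k$ is their physical momentum. Different species have different values of the conserved charge $L/q^2$.}
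\medskip

The species may differ in their masses, limiting speeds and Planck-scale coefficients, and two of them may be the polarizations of a birefringent photon.

When the coefficients in (\ref{mdr}) are universal and $\alpha_1=\alpha_2=0$, there is a direct construction which covers all masses at once. We replace $M$ by $q$ and set
\beq\label{Gexp}
G=E^2-p^2-\sum_{n\ge3}\alpha_n\frac{p^n}{q^{n-2}}-\kappa q^2 .
\eeq
The MDR is the level set
\beq
q=M,\qquad G=m^2-\kappa M^2 .
\eeq
Neither $m$ nor $M$ appears in the geometry. Both are constants of motion, and $m=0$ is not a special value.

To find where (\ref{Gexp}) is Lorentzian, write $G=E^2-{\cal N}^2$, with ${\cal N}=qf(p/q)$ and $f(z)^2=\kappa+z^2+\sum\alpha_nz^n$. Suppose $f''>0$ on $[0,z_*)$. Then $f(|\vec z|)$ has positive definite Hessian, and $\partial^2{\cal N}$ is positive semidefinite with the ray through $(\vp,q)$ spanning its kernel. Since $\partial{\cal N}$ does not vanish on that ray, $\partial^2({\cal N}^2)$ is positive definite on the convex cone $p<z_*q$. On this cone $G$ is Lorentzian and its Legendre map is injective. It thus defines a Finsler metric on an open cone of velocities. (Odd powers make $G$ only $C^2$ at $\vp=0$.)

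Since $f''(0)>0$, such a $z_*$ always exists, and {\em it does not depend on the mass.} If all $\alpha_n\ge0$ we can take $z_*=\infty$ for a finite sum. In that case $f$ is the Euclidean norm of the vector $(\sqrt\kappa,z,\sqrt{\alpha_n}z^{n/2})$, whose entries are nonnegative and convex and which is never parallel to its derivative.

As a first example, take a cubic term with coefficient $\alpha$, and $\kappa=1$. Then
\beq
4f^3f''=4+12\alpha z+4\alpha z^3+3\alpha^2z^4 .
\eeq
For $\alpha=-1$ this is positive up to $p=0.3\,M$. Let $\dot t$ and $\dot{\vec x}$ be the components of $\dot x$ along and orthogonal to $U$. To first order the Legendre transform reverses the sign of the correction, so that
\beq
L=\dot t^2-|\dot{\vec x}|^2-\dot y^2+\alpha\,\frac{|\dot{\vec x}|^3}{|\dot y|}+O(\alpha^2).
\eeq
The norm found in~\cite{GLS} contains the mass and has a pole on the light cone. This expression has neither feature.

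As a second example, take the Bogoliubov-type relation $E^2=m^2+p^2+p^4/M^2$ of analogue gravity, with $\kappa=1/4$. Then ${\cal N}=p^2/q+q/2$, and the Legendre map reads
\beq
\dot t=E,\qquad|\dot{\vec x}|=2z\,{\cal N},\qquad \dot y=(z^2-\tfrac12)\,{\cal N},
\eeq
with $z=p/q$. Eliminating $z$ gives the exact result
\beq
L=\dot t^2-\left(\sqrt{\dot y^2+\tfrac12|\dot{\vec x}|^2}-\dot y\right)^2 ,
\eeq
an instance of the Kropina--Randers duality~\cite{HS}. This one function describes every mass and every momentum, on any background $(g,U)$.

\section{Obstructions}

We now ask whether the hypothesis or the dimension in the Theorem can be relaxed. In this section the relations are isotropic.

Let $G$ carry the shell near a point with $p>0$, for any $r\ge0$. We only assume that $G$ is smooth, homogeneous and Lorentzian near the corresponding covector $K=(k,q_0)$. Differentiating $G(x,\omega(\vp),\vp,q_0)=C$ twice gives
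\beq\label{II}
\partial^2G(\xi,\xi)=-\mu\,\partial^2\omega(\delta\vp,\delta\vp)
\eeq
for the vectors $\xi=(\vec v\cdot\delta\vp,\delta\vp,0)$ tangent to the shell. By Euler's theorem $\partial^2G(K,\xi)=\partial G(\xi)=0$, so these vectors are orthogonal to $K$.

A three-dimensional subspace of a Lorentzian space contains a negative definite plane. By (\ref{eig}) and (\ref{II}), this forces $\mu\omega'>0$. If $\omega'>0>\omega''$, the radial vector $\xi$ is timelike, and so $K$ is spacelike.

Finally let $r=0$, and put $\Lambda=\omega-p\omega'$. Euler's theorem gives $\partial^2G(k,k)=2C=\mu\Lambda$. If $C=0$, then $\Lambda\equiv0$ and $\omega\propto p$. Otherwise $k$ and the three eigenvectors of $\partial^2\omega$ diagonalize $\partial^2G$, with the signs of
\beq
\mu\,(\Lambda,\,-\omega'',\,-\omega'/p,\,-\omega'/p).
\eeq
The last two entries are negative, so the first two must have opposite signs. In summary:

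\medskip\noindent{\bf Proposition 1.} {\em If a Lorentzian $G$ carries an isotropic shell, then for $p>0$:
(a) $\omega'\neq0$;
(b) the lifted geodesics are spacelike if $\omega'>0>\omega''$;
(c) in four dimensions, either $\omega\propto p$ or $\Lambda\omega''>0$.}
\medskip

Part (a) and the Theorem give a complete criterion. {\em A relation (\ref{mdr}) with positive group velocity at small momenta is carried by a Finsler spacetime on every window $0<p_-\le p\le P$ if and only if $\omega'$ has no zero in $(0,P]$. One extra dimension then suffices.}

Part (c) is very restrictive. For a single correction of order $n\ge3$, put $\epsilon=\alpha_n(p/M)^{n-2}$. Then
\begin{align}
2\omega\Lambda&=2m^2-(n-2)\epsilon p^2,\\
4\omega^3\omega''&=2m^2[2+n(n-1)\epsilon]\nonumber\\
&\quad+(n-2)\epsilon p^2[2(n-1)+n\epsilon].
\end{align}
For $m=0$ and $0<|\epsilon|<1$ we get $\Lambda\omega''<0$, whatever the sign of $\alpha_n$. No four-dimensional Lorentzian $G$ carries such a shell.

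For $0<m\ll M$, either $\Lambda$ (if $\alpha_n>0$) or $\omega''$ (if $\alpha_n<0$) changes sign at $p\sim(m^2M^{n-2}/|\alpha_n|)^{1/n}$. This is the familiar scale of threshold effects~\cite{JLM,ZLM}. For an electron with $|\alpha_3|=1$ it lies between $10$ and $20$~TeV. The four-dimensional description thus loses its Lorentzian character just where the corrections become important.

One might still hope to reproduce the worldlines in four dimensions with unphysical canonical momenta, or with another signature. In flat spacetime with constant $U$ this is trivial, since the worldlines are straight. We now show that it fails on a general background. The only property of geodesics that we use is that they are determined by an initial point and direction.

Let the relations be analytic and independent of $x$, with $v=\omega'>0$. Write the tangent to a worldline as $T=U+ve$, where $e$ is the unit vector along $\vp$, and put ${\sf a}=\nabla_UU$. For any vector $e_\perp$ orthogonal to $U$ and $e$, Appendix~\ref{app:eom} gives
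\begin{align}
\nabla_Tv&=\omega''\left[E\,g(e,{\sf a})+p\,g(e,\nabla_eU)\right],\label{dv}\\
g(e_\perp,\nabla_Te)&=-\frac Ep\,g(e_\perp,{\sf a})+(\text{terms odd in }e).\label{de}
\end{align}
The left-hand sides depend only on the worldline. If worldlines are determined by point and direction, the right-hand sides must therefore agree, for all $e$, for any two states with the same speed.

Suppose that $U$ is not a Killing field. Then at some point either $g(e,\nabla_eU)\neq0$ for some $e$, or ${\sf a}\neq0$. In the first case, the part of (\ref{dv}) even in $e$ shows that $p\omega''$ is the same for the two states. In the second case, the odd part of (\ref{dv}) and the even part of (\ref{de}) show that $E\omega''$ and $E/p$ are the same, and so again is $p\omega''$. Thus $p\omega''$ is a function of $v$ alone, common to all species.

This excludes a change of sign of $\omega''$. Such a change is a strict local extremum of $v$, and equal speeds on its two sides have opposite signs of $p\omega''$.

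Next, let two species share an interval of speeds. On a subinterval both have $\omega''\neq0$, and $d\ln p_1/dv=d\ln p_2/dv$. Integrating, and using $dE=v\,dp$, we find
\beq\label{homo}
\omega_1(cp)=c\,\omega_2(p)+b
\eeq
on an interval, with constants $c>0$ and $b$. Suppose that both species obey (\ref{mdr}) with the same polynomial $W$, and that $\alpha_n\neq0$ for some $n\ge3$. If $b=0$, squaring (\ref{homo}) gives $c^n=c^2$, so $c=1$ and $m_1=m_2$. If $b\neq0$, squaring shows that $\omega_2$ is a nonconstant polynomial, and hence so is $\omega_1$. Then $(\omega_1-\omega_2)(\omega_1+\omega_2)=m_1^2-m_2^2$ again forces $m_1=m_2$.

\medskip\noindent{\bf Proposition 2.} {\em Let $U$ not be a Killing field. No Finsler metric on $\xx$, of any signature, has among its geodesics:
(a) all the trajectories in a window in which $\omega''$ changes sign; or
(b) all the trajectories, in a common interval of speeds, of two species of different masses which obey (\ref{mdr}) with the same polynomial $W$ of degree at least three.}
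\medskip

This applies, for instance, to the comoving frame of an expanding universe. The dimension five in the Theorem is therefore optimal. Part (b) is an exact counterpart of the perturbative violation of the weak equivalence principle found by Hohmann, Pfeifer and Wagner~\cite{HPW}. The case $b=0$ of (\ref{homo}) is the scaling with mass proposed in~\cite{ZLM}.

\section{Symmetries}

In~\cite{GLS} it was stressed that a deformed Lorentz group has a unique action on phase space, but a different action on the tangent bundle for each mass. This dependence also disappears in five dimensions.

Write $h=E^2-W(p)$, so that (\ref{Gexp}) becomes
\beq
G=(q/M)^2\,h(x,Mk/q)-\kappa q^2 .
\eeq
Let $J(x,k)$ generate a symmetry of the MDR, $\{J,h\}=0$. Examples are the deformed Lorentz generators of flat spacetime~\cite{MS}. Define
\beq
\hat J=(q/M)\,J(x,Mk/q).
\eeq
Nothing depends on $y$, so $q$ acts as a parameter in Poisson brackets. The chain rule then gives
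\beq
\{\hat J,G\}=0,\qquad \{\hat J_1,\hat J_2\}=\widehat{\{J_1,J_2\}} .
\eeq
At $q=M$ the flow of $\hat J$ reduces to that of $J$, accompanied by the shift
\beq\label{dy}
\delta y=\frac1M\left(J-k_\mu\frac{\partial J}{\partial k_\mu}\right).
\eeq

Since $\hat J$ is homogeneous of degree one, its local flow preserves the form $k_\mu dx^\mu+q\,dy$. It also preserves $G$. The Legendre map, which contains no mass, turns it into a flow on the tangent bundle that preserves $L$ and maps geodesics to geodesics of equal length. {\em The symmetry algebra thus has one realization on the five-dimensional tangent bundle, valid for all masses including zero.}

The four-dimensional Lagrangian is invariant under deformed boosts only up to a total derivative~\cite{ABGLL}. Indeed $\delta(k_\mu dx^\mu)=d(k_\mu\partial J/\partial k_\mu-J)$. This is exactly the term cancelled by the shift (\ref{dy}).

\section{Conclusion}

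We have shown that the correspondence between MDRs and Finsler geometry does not require a separate geometry for each particle. One five-dimensional Finsler spacetime describes any finite set of regular species exactly. It includes massless particles and shells on which the velocity does not determine the momentum. For relations of the form (\ref{mdr}), a zero of the group velocity is the only obstruction, and in general the fifth dimension cannot be removed.

The scope of the result should be kept in mind. The Theorem concerns bounded energy windows, although the explicit geometry (\ref{Gexp}) covers all momenta when the coefficients are nonnegative. For anisotropic relations we have shown that regularity is sufficient, but not that it is necessary. For large $\kappa$ the lifted geodesics are spacelike, which by Proposition~1 is unavoidable whenever the speed decreases with momentum. Their length should therefore not be read as a proper time. Nor does the construction imply that the fifth dimension is physical.

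Finally, the geometry given by the Theorem is far from unique, so its existence places almost no constraint on the coefficients $\alpha_n$. Constraints would have to come from field equations for $L$. Such equations can now be sought for a single smooth Lorentz--Finsler metric shared by all particles, and we leave this question open.

\appendix

\section{The saddle function of a regular relation}
\label{app:saddle}

We construct a function $\Psi=A(E)-B(x,\vp)$ satisfying (\ref{psia}) for one window. Composing with a rapidly growing function is a classical way of obtaining convexity~\cite{Fenchel}. All bounds below are uniform over the closure of $\oo$.

Suppose first that $E_->m$, and choose
\beq
m<E_0<E_1<E_-<E_+<E_2<E_3<E_* .
\eeq
There is a $\lambda>0$ such that
\beq\label{lam}
\partial^2\omega+\lambda\,\vec v\otimes\vec v>0\qquad\text{for }E_0\le\omega\le E_3 .
\eeq
Otherwise there would be a sequence of points and unit vectors $\xi_j$ with $\partial^2\omega(\xi_j,\xi_j)+j(\vec v\cdot\xi_j)^2\le0$. By compactness a subsequence converges. The limit has $\vec v\cdot\xi=0$ and $\partial^2\omega(\xi,\xi)\le0$, contrary to (R2).

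Let $A=\cosh\lambda E-1$ for $|E|\le E_3$, and continue it smoothly to $\RR$ with $A''$ bounded between positive constants. Let $\eta$ be smooth and nondecreasing, equal to $0$ below $E_0$ and to $1$ above $E_1$. Put
\beq
\Theta(s)=A(E_1)+\int_{E_1}^s\eta(s')A'(s')\,ds' .
\eeq
Then $\Theta=A$ above $E_1$, while below $E_0$ it equals a constant $c\ge A(E_0)>0$. On $[m,E_3]$ we have $\Theta''\ge\lambda\Theta'\ge0$, and so
\beq
\partial^2[\Theta(\omega)]\ge\Theta'(\omega)\left(\partial^2\omega+\lambda\,\vec v\otimes\vec v\right).
\eeq
Hence $\Theta(\omega)$ is smooth and convex for $\omega\le E_3$, with positive definite Hessian for $E_1\le\omega\le E_3$.

Let $\nu(x,\vp)$ be the function, positively homogeneous of degree one in $\vp$, which equals $1$ on $\{\omega=E_+\}$. By (R1) and (R2) this surface bounds a convex body around the origin and has positive curvature. Therefore $\nu^2$ is smooth for $\vp\neq0$, and its Hessian is bounded between positive constants.

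Choose a smooth convex function $\theta$ which vanishes on $(-\infty,1]$, has $\theta'>0$ on $(1,\infty)$, and is affine for large arguments. Choose smooth cutoffs $\zeta$ and $\chi$. The first equals $1$ below $E_1$ and $0$ above $E_-$; the second equals $1$ below $E_2$ and $0$ above $E_3$. Define
\beq
B=\chi(\omega)\Theta(\omega)-c+\varepsilon\,\zeta(\omega)\,p^2+\tau\,\theta(\nu^2),
\eeq
where the terms with cutoffs are extended by zero outside $\{\omega\le E_3\}$. This function is smooth, with bounded Hessian, and its last term is convex. We check that $\partial^2B$ is uniformly positive definite.
\begin{itemize}
\item For $\omega\le E_1$ we have $\partial^2B\ge2\varepsilon$.
\item For $E_1\le\omega\le E_2$ the first term has uniformly positive Hessian, which dominates that of the third if $\varepsilon>0$ is small enough.
\item Outside $\{\omega<E_2\}$ we have $\nu^2\ge1+\delta$ for some $\delta>0$. The Hessian of $\theta(\nu^2)$ is uniformly positive there, and it dominates the other terms if $\tau$ is large enough.
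\end{itemize}
Near $\vp=0$ we have $B=\varepsilon p^2$, so $\Psi\in\ssa_\Gamma$ for some $\Gamma$. On the window $B=A(\omega)-c$, so $\Psi=c$ and $\partial_E\Psi=A'(E)>0$.

If $E_-=m$, the compactness argument gives (\ref{lam}) on all of $\{\omega\le E_3\}$. We then take $\Theta=A$, $c=A(m)>0$ and $\varepsilon=0$. Since $A'(\omega)\ge A'(m)>0$, the first term of $B$ has positive definite Hessian on all of $\{\omega\le E_2\}$. Both $B$ and $\partial B$ vanish at $\vp=0$, and the rest is unchanged.

For finitely many windows we take the largest of the constants $\Gamma$.

\section{Equations of motion}
\label{app:eom}

Since $\omega'>0$, the shell can be written as $g^{-1}(k,k)=\phi(E)$, where $\phi=E^2-p(E)^2$ and $\phi'/2=E-p/v$. Hamilton's equations for $\frac12[g^{-1}(k,k)-\phi(k_\mu U^\mu)]$ are
\beq
\dot x^\mu=k^\mu-\tfrac12\phi'U^\mu,\qquad
\nabla_{\dot x}k_\mu=\tfrac12\phi'\,k_\nu\nabla_\mu U^\nu .
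\eeq
With $k=EU+pe$, the first gives $\dot x=(p/v)T$. The second becomes
\beq\label{dk}
\nabla_Tk_\mu=(vE-p)\,e_\nu\nabla_\mu U^\nu .
\eeq
Using $E=g(k,U)$ and $\nabla_TU={\sf a}+v\nabla_eU$, we find
\begin{align}
\nabla_TE&=(vE-p)\,g(e,{\sf a})+p\,g(e,{\sf a}+v\nabla_eU)\nonumber\\
&=v\left[E\,g(e,{\sf a})+p\,g(e,\nabla_eU)\right].
\end{align}
Since $\nabla_Tv=(\omega''/v)\nabla_TE$, this is Eq.~(\ref{dv}). Contracting (\ref{dk}) with $e_\perp$ gives
\begin{align}
p\,g(e_\perp,\nabla_Te)&=-E\,g(e_\perp,{\sf a})-vE\,g(e_\perp,\nabla_eU)\nonumber\\
&\quad+(vE-p)\,g(e,\nabla_{e_\perp}U),
\end{align}
which is Eq.~(\ref{de}).

\end{document}
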